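\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Non-density of exceptional Noether--Lefschetz components]{A direct proof of the non-density of the exceptional Noether--Lefschetz components}
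\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldi, Klingler and Ullmo proved that the exceptional components of the Noether--Lefschetz locus of surfaces of degree $d\geq 5$ in $\PP^3$ lie in finitely many strict special subvarieties, and so are not Zariski dense. We give a short proof of this theorem from classical Hodge theory and the constant rank theorem. It uses no Ax--Schanuel theorem, no o-minimality and no case of the Zilber--Pink conjecture. The argument also treats the components of generic Picard number at least three, and surfaces in other threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and $d\geq 5$ is an integer. Write $U_d\subset \PP H^0(\PP^3,\mathcal{O}(d))$ for the open set of smooth surfaces. The \emph{Noether--Lefschetz locus}
\[
\NL_d:=\{[X]\in U_d : \Pic(X)\neq \Z\cdot\mathcal{O}_X(1)\}
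\]
is a countable union of strict closed irreducible subvarieties, the maximal ones being its \emph{components}. We give them their reduced structure. An integral class has type $(1,1)$ exactly when it is orthogonal to all holomorphic $2$-forms, and so every component $Y$ satisfies
\begin{equation}\label{bound}
\codim_{U_d}Y\leq h:=h^{2,0}=\binom{d-1}{3}.
\end{equation}
See \cite[\S 5.3]{Vbook} for this background.

\begin{defi}
A component is \emph{general} if equality holds in \eqref{bound}, and \emph{exceptional} if the inequality is strict.
\end{defi}

Ciliberto, Harris and Miranda showed that the general components are Zariski dense, and Green showed that $\NL_d$ is dense in the analytic topology; see \cite{CHM} and \cite[Prop.~5.20]{Vbook}.

\subsection{Voisin's question and the theorem of Baldi--Klingler--Ullmo}
Harris expected the exceptional components to be finite in number. Voisin \cite{V91} found counterexamples, and asked whether these components could be Zariski dense. They cannot:

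\begin{thm}[Baldi--Klingler--Ullmo \cite{BKU}]\label{main0}
For every $d\geq 5$, there is a strict Zariski closed subset of $U_d$ which contains all the exceptional components of $\NL_d$.
\end{thm}

The purpose of this note is to prove Theorem~\ref{main0} directly. We obtain the precise form established in \cite{BKU}, where the closed subset is a finite union of special subvarieties (Theorem~\ref{main}).

Following \cite{BKU}, call a component \emph{Picard generic} if its very general member has Picard number $2$, and \emph{Picard exceptional} otherwise. With two classes in place of one, our argument recovers a second result of that paper.

\begin{thm}[Baldi--Klingler--Ullmo \cite{BKU}]\label{picard}
The Picard exceptional components of $\NL_d$ lie in finitely many strict special subvarieties. The components which are both general and Picard generic have analytically dense union in $U_d$.
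\end{thm}

The idea is as follows. Lift each exceptional component to the Hodge bundle by means of its extra class, scaled to have norm one, and take the Zariski closure of all the lifts. Parallel transport maps a small open piece of this closure onto a submanifold $A$ of the unit quadric in a fixed cohomology group. Since the lifts have excess dimension and are contracted, $A$ has positive codimension in the quadric. On the other hand, the monodromy of a single exceptional component is an infinite group of linear symmetries of a germ of $A$. The infinitesimal symmetries of $A$ therefore form a non-zero space, and this space is stable under the monodromy of the whole closure. If that monodromy were Zariski dense in the orthogonal group, $A$ would be open in the quadric.

\subsection{Remarks on earlier work}
In \cite{BKU}, both theorems are deduced from the geometric Zilber--Pink theorem of \cite{BKUhodge}. That theorem depends on o-minimality and on the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}. Baldi and Urbanik \cite{BU} later gave an effective proof of it without o-minimality. They start from the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, prove a version of it in families, and then study the resulting families of weakly special subvarieties. Here all of these steps are replaced by Proposition~\ref{key}, whose proof takes less than a page. The geometric Zilber--Pink theorem is much more general than Theorem~\ref{main0}, and we do not reprove it.

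Several of our ingredients are borrowed. Movasati \cite{Mov} approached Voisin's question through the foliation that the Gauss--Manin connection defines on pairs consisting of a surface and a class. Klingler and Otwinowska \cite{KO} studied Zariski closures of Hodge loci by lifting them to the Hodge bundles. Restricting a connection form to a subvariety, and extracting a Lie algebra where its rank is constant, is the method of \cite{BCFN}, which is the closest relative of Proposition~\ref{key} known to us. Showing that a stabilizer is both infinite and normalized by monodromy is a familiar plan from the proofs of Ax--Lindemann and Ax--Schanuel theorems, such as \cite{MPT,BT}. There the stabilizer is shown to be infinite by volume estimates and point counting. Our observation is that, in the present problem, the fundamental group of one component already supplies an infinite stabilizer.

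\section{Some classical Hodge theory}\label{sec2}

Let $\VV$ be the polarized integral variation of Hodge structures ($\Z$VHS) on $U_d$ with fibres $H^2(X,\Z)_{\mathrm{prim}}$. Let $Q$ be the negative of the intersection form, so that $Q$ is positive definite on real primitive classes of type $(1,1)$. We write $V$ for a fibre of $\VV_\C$. Its dimension is $N=d^3-4d^2+6d-3\geq 52$, so the Lie algebra $\mathfrak{so}(V)$ is simple.

The associated vector bundle $\pi:\cV\to U_d$, the form $Q$, the Gauss--Manin connection $\nabla$ and the Hodge subbundle $F^1\subset\cV$ are algebraic \cite{KatzOda}. The rank of $F^1$ is $N-h$. An integral class is a Hodge class if and only if it lies in $F^1$. By Lefschetz's theorems, $\NL_d$ is the set of points at which $\VV$ has a non-zero Hodge class.

\subsection{Monodromy and special subvarieties}
The \emph{algebraic monodromy group} of a local system is the Zariski closure of its monodromy group. For a polarized $\Z$VHS on an irreducible variety $M$, the \emph{generic Mumford--Tate group} $\MT_M$ is the Mumford--Tate group at a very general point. We use four standard facts.

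\begin{itemize}
\item[(F1)] The algebraic monodromy group of $\VV$ on $U_d$ contains $\SO(V)$; see \cite[\S 4.4]{WeilII} or \cite{Beauville}.
\item[(F2)] (Infinitesimal Torelli.) At each point of $U_d$, the kernel of the differential of the period map is the tangent space to the $\PGL_4$-orbit; see \cite{Griffiths} or \cite[\S 6.3]{Vbook}.
\item[(F3)] If a polarized $\Z$VHS on a smooth irreducible quasi-projective variety has finite monodromy, then its period map is constant. This is the theorem of the fixed part \cite[Thm.~7.22]{Schmid}, applied on a finite \'etale cover.
\item[(F4)] (Deligne, Andr\'e.) For a polarized $\Z$VHS on a smooth irreducible quasi-projective variety $M$, the identity component of the algebraic monodromy group is a normal subgroup of $\MT_M$ \cite[Thm.~1]{Andre}.
\end{itemize}

As in \cite{BKU}, a closed irreducible subvariety of $U_d$ is \emph{special} if it cannot be enlarged to another one without enlarging its generic Mumford--Tate group. Every closed irreducible $W$ lies in a special subvariety with generic group $\MT_W$: among the closed irreducible subvarieties containing $W$ and having this group, take one of largest dimension. By (F1) and (F4), we have $\SO(V)\subset\MT_{U_d}(\C)$. Hence
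\begin{equation}\label{special}
\text{if $W$ lies in no strict special subvariety, then }\SO(V)\subset \MT_W(\C).
\end{equation}

\subsection{Noether--Lefschetz components in the Hodge bundle}
Consider the algebraic set
\[
\Sigma:=\{(s,v) : s\in U_d,\ v\in F^1_s,\ Q(v,v)=1\}\subset\cV .
\]
Its fibres over $U_d$ are hypersurfaces in the fibres of $F^1$, so
\begin{equation}\label{dimsigma}
\dim\Sigma=\dim U_d+N-h-1 .
\end{equation}
We pull back $\VV$ and $(\cV,\nabla)$ to $\Sigma$ without changing notation. There $\cV$ has the tautological algebraic section $\sigma(s,v)=v$. In what follows, submanifolds are complex and locally closed.

\begin{lem}\label{lift}
For every component $Y$ of $\NL_d$, there is a connected submanifold $Z_Y$ of $\cV$, contained in $\Sigma$, such that:
\begin{enumerate}
\item $\pi$ makes $Z_Y$ a finite covering of the smooth locus $Y^{\sm}$;
\item $\sigma$ is flat along $Z_Y$;
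\item the monodromy of $\VV$ on $Z_Y$ is infinite.
\end{enumerate}
\end{lem}

\begin{proof}
On the universal cover of $Y^{\sm}$ the local system $\VV$ is a constant lattice, and each of its elements is a Hodge class along a closed analytic subset. Let $\Lambda$ be the sublattice of elements which are Hodge everywhere. By Baire's theorem, $\Lambda$ is the group of Hodge classes at a very general point, so $\Lambda\neq 0$. The group $\pi_1(Y^{\sm})$ preserves $\Lambda$ and the positive definite form $Q|_\Lambda$, and therefore acts on $\Lambda$ through a finite group. Choose $v\in\Lambda_\R$ with $Q(v,v)=1$, and let $Z_Y$ be the set of parallel transports of $v$ along paths in $Y^{\sm}$. Then (1) and (2) hold.

By \eqref{bound},
\[
\dim Y\geq \binom{d+3}{3}-1-\binom{d-1}{3}=2d^2+1>15=\dim\PGL_4 .
\]
By (F2) the period map is not constant on $Y^{\sm}$, so by (F3) the monodromy on $Y^{\sm}$ is infinite. It remains infinite on the finite covering $Z_Y$.
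\end{proof}

\section{Proofs}

Here is the full statement, as given in \cite[\S 3]{BKU}. It contains Theorem~\ref{main0}.

\begin{thm}\label{main}
For $d\geq 5$, there are finitely many strict special subvarieties of $U_d$ whose union contains every exceptional component of $\NL_d$.
\end{thm}

We deduce it from a statement about flat bundles, in which Hodge theory plays no part.

\begin{prop}\label{key}
Let $(\cV,\nabla)$ be a flat holomorphic vector bundle on a connected complex manifold $M$. Let $\sigma$ be a holomorphic section such that $\nabla\sigma:TM\to\cV$ has constant rank $k$. Let $x\in M$, and let $G\subset\GL(\cV_x)$ be the algebraic monodromy group. Assume that:
\begin{itemize}
\item[(a)] the Lie algebra $\mathfrak g$ of $G$ is simple;
\item[(b)] $x$ lies on a connected submanifold $Z\subset M$ along which $\sigma$ is flat, and on which $\cV$ has infinite monodromy.
\end{itemize}
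Then $k\geq \dim\, G\cdot\sigma(x)$.
\end{prop}

\begin{proof}
Put $V=\cV_x$ and $v=\sigma(x)$. Let $(\widetilde M,\tilde x)$ be the universal cover of $(M,x)$, and $\rho:\pi_1(M,x)\to G$ the monodromy representation. In the flat trivialization, $\sigma$ becomes a holomorphic map of constant rank $k$,
\[
\phi:\widetilde M\to V,\qquad \phi(\tilde x)=v,\qquad \phi(\gamma y)=\rho(\gamma)\phi(y).
\]
By the constant rank theorem, every $y\in\widetilde M$ has an open neighbourhood $B$ which $\phi$ maps submersively onto a $k$-dimensional submanifold of $V$. Let $A_y$ be the germ of $\phi(B)$ at $\phi(y)$. It does not depend on $B$, because submersions are open. We have $A_{\gamma y}=\rho(\gamma)A_y$. Put $A=A_{\tilde x}$ and
\[
H:=\{g\in G: gv=v \text{ and } gA=A\}.
\]

\smallskip
\emph{Step 1: $H$ is infinite.}
Let $\widetilde Z$ be the connected component through $\tilde x$ of the preimage of $Z$. By (b), $\phi$ is constant on $\widetilde Z$, with value $v$. For $B$ as above and any $y\in B\cap\widetilde Z$, the germ $A_y$ is thus the germ of $\phi(B)$ at $v$. So $y\mapsto A_y$ is locally constant on $\widetilde Z$, hence constant. If $\gamma$ comes from $\pi_1(Z,x)$, then $\gamma\tilde x\in\widetilde Z$, which gives $\rho(\gamma)v=v$ and $\rho(\gamma)A=A_{\gamma\tilde x}=A$. Therefore $H$ contains the monodromy group of $Z$, which is infinite.

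\smallskip
\emph{Step 2: $H$ is algebraic.}
Write $A=f^{-1}(0)$, where $f:(V,v)\to(\C^{\dim V-k},0)$ is a germ of holomorphic submersion. Let $g\in G$ fix $v$. The germs $gA$ and $A$ are smooth of the same dimension, so $g\in H$ if and only if $gA\subset A$. This means that the germ at $\tilde x$ of
\[
y\longmapsto f(g\phi(y))=f\bigl(v+g(\phi(y)-v)\bigr)
\]
is zero. Since $\phi-v$ vanishes at $\tilde x$, each Taylor coefficient of this germ is a polynomial in the entries of $g$. Hence $H$ is Zariski closed in $G$.

\smallskip
\emph{Step 3: all of $\mathfrak g$ is tangent to $A$.}
Consider the linear subspace
\[
\mathfrak a:=\{\xi\in\mathfrak g:\ \xi\phi(y)\in\im d\phi_y\ \text{ for all } y\in\widetilde M\}.
\]
By Steps 1 and 2, the Lie algebra of $H$ contains some $\xi\neq0$. The map $(t,y)\mapsto f(e^{t\xi}\phi(y))$ is holomorphic on a polydisc around $(0,\tilde x)$. For each $t$ its germ at $\tilde x$ is zero, so it vanishes identically. Differentiating at $t=0$ gives
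\[
\xi\phi(y)\in\ker df_{\phi(y)}=\im d\phi_y\qquad\text{for $y$ near $\tilde x$.}
\]
As $\phi$ has constant rank, $\operatorname{coker}d\phi$ is a holomorphic vector bundle on the connected manifold $\widetilde M$. Its section defined by $\xi\phi$ vanishes near $\tilde x$, hence everywhere. Thus $\xi\in\mathfrak a$, and $\mathfrak a\neq 0$.

Since $\im d\phi_{\gamma y}=\rho(\gamma)\im d\phi_y$, the subspace $\mathfrak a$ is stable under conjugation by every $\rho(\gamma)$, and hence by their Zariski closure $G$. It is therefore a non-zero ideal of $\mathfrak g$, and $\mathfrak a=\mathfrak g$ by (a). In particular $\mathfrak g v\subset\im d\phi_{\tilde x}$, so $k\geq\dim \mathfrak g v=\dim G\cdot v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E\subset\Sigma$ be the Zariski closure of the union of the $Z_Y$, where $Y$ runs over the exceptional components. Let $E_1,\dots,E_m$ be its irreducible components, and $W_i\subset U_d$ the Zariski closure of $\pi(E_i)$. Every exceptional component lies in $W_1\cup\dots\cup W_m$. It suffices to show that each $W_i$ lies in a strict special subvariety. Suppose that some $W_i$ does not.

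Remove from $E_i$ its singular locus and its intersections with the other $E_j$. On the resulting smooth variety $\nabla\sigma$ is a morphism of algebraic vector bundles, so it attains its maximal rank $k$ on a non-empty Zariski open subset $M$. The variety $M$ is smooth and irreducible, and it is Zariski open in $E$. By the definition of $E$, it meets $Z_Y$ for some exceptional component $Y$.

The set $Z:=Z_Y\cap M$ is the complement in $Z_Y$ of a strict closed analytic subset. So $Z$ is connected, of dimension $\dim Y$, and $\pi_1(Z)\to\pi_1(Z_Y)$ is surjective. By Lemma~\ref{lift}, hypothesis (b) of Proposition~\ref{key} holds at any $x\in Z$.

In particular the monodromy on $M$ is infinite, and the Lie algebra $\mathfrak g\subset\mathfrak{so}(V)$ of its Zariski closure is non-zero. As $M\to W_i$ is dominant, $\MT_M=\MT_{W_i}$. By \eqref{special} and (F4), $\SO(V)$ normalizes $\mathfrak g$. Since $\mathfrak{so}(V)$ is simple, $\mathfrak g=\mathfrak{so}(V)$, and hypothesis (a) holds too.

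The orbit of $\sigma(x)$ is then the quadric $\{v\in V: Q(v,v)=1\}$, and Proposition~\ref{key} gives $k\geq N-1$. But $\nabla\sigma$ vanishes on $T_xZ$. Using \eqref{dimsigma}, we find
\begin{equation}\label{count}
N-1\leq k\leq\dim M-\dim Z\leq\dim\Sigma-\dim Y=N-1-h+\codim_{U_d}Y .
\end{equation}
Thus $\codim_{U_d}Y\geq h$, which is impossible because $Y$ is exceptional.
\end{proof}

\begin{rmk}
Theorem~\ref{main0} alone needs neither Mumford--Tate groups nor (F4). One only has to rule out $W_i=U_d$. In that case $M\to U_d$ is dominant, so the image of $\pi_1(M)$ has finite index in $\pi_1(U_d)$, and $\mathfrak g=\mathfrak{so}(V)$ follows from (F1).
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{picard}]
Replace $\cV$ by $\cV\oplus\cV$, which has the same monodromy group acting diagonally, and replace $\Sigma$ by
\[
\Sigma_2:=\{(s,v_1,v_2): v_1,v_2\in F^1_s,\ Q(v_a,v_b)=\delta_{ab}\}.
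\]
Choosing first $v_1$ and then $v_2$, we see that
\[
\dim\Sigma_2\leq\dim U_d+(N-h-1)+(N-h-2).
\]
If $Y$ is Picard exceptional, the lattice $\Lambda$ in the proof of Lemma~\ref{lift} has rank at least $2$. Transporting an orthonormal pair of $\Lambda_\R$ gives $Z_Y\subset\Sigma_2$ with the three properties of that lemma. Now run the proof of Theorem~\ref{main} with these $Z_Y$. The orthonormal pairs in $V$ form a single $\SO(V)$-orbit, of dimension $2N-3$, so \eqref{count} becomes
\[
2N-3\leq\dim\Sigma_2-\dim Y\leq 2N-3-2h+\codim_{U_d}Y .
\]
This contradicts \eqref{bound}, and proves the first assertion.

Together with Theorem~\ref{main}, it shows that the components which are exceptional or Picard exceptional lie in a closed nowhere dense subset of $U_d$. Since $\NL_d$ is analytically dense, so is the union of the remaining components.
\end{proof}

\section{Exceptional components for arbitrary threefolds}

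Let $T$ be a smooth projective threefold, $L$ a very ample line bundle on $T$, and $U_{T,L}\subset\PP H^0(T,L)$ the open set of smooth surfaces. Now let $\VV$ be the $\Z$VHS of vanishing cohomology in degree $2$, with complex fibre $V$ of dimension $N$, and assume that $h:=\dim V^{2,0}>0$. Let $\NL_L\subset U_{T,L}$ be the locus where $\VV$ has a non-zero Hodge class. Equivalently, it is the locus where $\Pic(T)\to\Pic(X)$ is not surjective. Our argument gives the part of \cite[\S 4]{BKU} that concerns components of small codimension.

\begin{thm}
Assume that the algebraic monodromy group of $\VV$ contains $\SO(V)$.
\begin{enumerate}
\item The components of $\NL_L$ of codimension $<h$ on which the period map is not constant lie in finitely many strict special subvarieties of $U_{T,L}$.
\item If the differential of the period map has rank at least $h$ at some point, then the union of all the components of codimension $<h$ is not Zariski dense.
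\end{enumerate}
\end{thm}

\begin{proof}
We may assume that there is a component $Y$ of codimension $<h$. Then $V^{1,1}\neq0$, so $N\geq 2h+1\geq 3$. As in Lemma~\ref{lift}, a subgroup of finite index in $\pi_1(Y^{\sm})$ fixes a non-zero vector. Since $\SO(V)$ fixes none, $Y\neq U_{T,L}$. Hence $h\geq2$ and $N\geq5$, and $\mathfrak{so}(V)$ is simple.

Apart from this simplicity, the proofs of Lemma~\ref{lift} and Theorem~\ref{main} used the geometry of $\PP^3$ only to obtain (F1) and the non-constancy of the period map on $Y$. Both are now hypotheses, so (1) follows.

For (2), the differential of the period map is algebraic, so it has rank at least $h$ on a non-empty Zariski open subset. The period map cannot be constant on a subvariety of codimension $<h$ which meets this subset. Every component of codimension $<h$ therefore either lies in the complement of this subset or is covered by (1).
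\end{proof}

\end{document}
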